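\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\J}{\mathbf J}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\LL}{\mathbf L}
\newcommand{\Z}{\mathbf Z}
\newcommand{\jj}{\mathbf j}
\newcommand{\vv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\pert}{\mathrm{pert}}

\begin{document}

\title{Nonlinear stability in the energy space\\ of a Vlasov equation with Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
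The plasma model of Charles, Despr\'es, Perthame and Sentis couples kinetic ions,
Boltzmann electrons and a resistive induction equation with Hall effect. Its
nonlinear stability is known for bounded distribution functions. We prove
stability and global existence for integrable data of finite energy, without
any $L^p$ or entropy bound. The Vlasov equation is solved by a sum of bounded
weak solutions, which is an ordinary weak solution whenever the force term is
integrable. A Hardy inequality derived from the Poisson equation gives a meaning
to Ohm's law. This inequality is critical and allows the electric field to
concentrate. We show that the concentrations leave no trace in the limit.
\end{abstract}

\noindent\textbf{Key words:} Vlasov equations; Hall effect; Hardy inequality;
Concentration-cancellation.\\[1mm]
\noindent\textbf{Mathematics Subject Classification:} 35Q83, 35B35, 35D30, 82D10

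\section{Introduction}

Hybrid models of a hot plasma keep a kinetic description of the ions and treat
the electrons as a massless fluid. In the model introduced by Charles,
Despr\'es, Perthame and Sentis \cite{CDPS}, the ion distribution $f(t,x,\vv)$,
the magnetic field $\B(t,x)$ and the electron density $n_e=e^{\phi}$ solve
\begin{equation}\label{model}
\left\{\begin{array}{ll}
-\lambda^2\Delta\phi=n_I-n_e, &\quad(a)\\[1mm]
\partial_t\B+\nabla\wedge(\LL+\eta\J)=0, &\quad(b)\\[1mm]
\partial_tf+\vv\cdot\nabla f+\nabla_\vv\cdot(\F f)=0, &\quad(c)\\[1mm]
\nabla\cdot\B=0. &\quad(d)
\end{array}\right.
\end{equation}
Here $n_I=\int f\,d\vv$ is the ion density, $\jj=n_I\mathbf u_I=\int\vv f\,d\vv$
is the ion current, and
\[
\J=\nabla\wedge\B,\qquad \LL=\frac{\J-\jj}{n_e}\wedge\B,\qquad
\F=-T_e\nabla\phi+\LL+\vv\wedge\B .
\]
The Debye length $\lambda$ and the electron temperature $T_e$ are positive
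constants. The resistivity $\eta(x)$ is bounded and $\eta\ge\eta_{\min}>0$. By
Ohm's law, $\LL+\eta\J$ is the electric field up to a gradient.

The main theorem of \cite{CDPS} says that a family of solutions with bounded
energy, and with $f$ bounded in $L^1\cap L^\infty$, has a subsequence converging
to a weak solution. A splitting construction of such solutions is also outlined
there. The $L^\infty$ bound is used to keep $n_e$ away from zero, and to place
$\jj\wedge\B$ in $L^2_tL^{30/29}_x$. Our purpose is to remove this bound.

To our knowledge the result of \cite{CDPS} has not been improved since. For
related models, global weak solutions are known for incompressible Hall
magnetohydrodynamics \cite{ADFL,CDL}, and for a Vlasov--MHD system without Hall
effect, again with $f$ bounded \cite{CST}. The theory of the Vlasov--Maxwell
system in \cite{DL} starts from $f\in L^1\cap L^2$. More is known when there is
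no magnetic field. Ambrosio, Colombo and Figalli \cite{ACF} solve the repulsive
Vlasov--Poisson system for all $L^1$ data of finite energy. With Boltzmann
electrons, weak solutions go back to Bouchut \cite{Bou}, and Choi, Koo and Song
\cite{CKS} obtain Lagrangian solutions on the torus for $f\in L^p$, $p>1$. Their
lower bound on $n_e$ depends on a Lebesgue norm of $n_I$ of exponent larger
than one. Both \cite{ACF} and \cite{CKS} use the derivative that the Poisson
equation gains on the force. No such gain is available for \eqref{model}, whose
force contains the currents $\J$ and $\jj$.

\paragraph{Boundary conditions}
The position $x$ lies in a bounded connected open set $\Omega\subset\R^3$ of
class $\mathcal C^{1,1}$, with outer normal $\nu$, and $\vv\in\R^3$. We write
$Q=(0,T)\times\Omega$. As in \cite{CDPS}, we impose on $\partial\Omega$
\begin{equation}\label{BC}
\nu\cdot\nabla\phi=0,\qquad \nu\wedge\B=0,\qquad
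f\big(t,x,\vv-2(\vv\cdot\nu)\nu\big)=f(t,x,\vv).
\end{equation}

\paragraph{Solutions of finite energy}
The total energy is
\[
\cE=\cE_I+\frac12\int_\Omega|\B|^2dx+T_e\,\cG(n_I),\qquad
\cE_I=\frac12\iint|\vv|^2f\,dx\,d\vv,
\]
where
\begin{equation}\label{defG}
\cG(n)=\sup_{\psi\in H^1\cap L^\infty(\Omega)}
\int_\Omega\Big(n\psi-\frac{\lambda^2}{2}|\nabla\psi|^2-e^\psi+1\Big)dx .
\end{equation}
If $n_I\not\equiv0$ and $\cG(n_I)<\infty$, then \eqref{model}-(a) has a unique
solution, and $\cG(n_I)$ equals the usual expression
$\int(\frac{\lambda^2}2|\nabla\phi|^2+n_e\ln n_e-n_e+1)$; see
Lemma~\ref{lem:ell}. Since $0\le\cG(n)\le\int(n\ln n-n+1)$, this term is finite
in particular when $f$ has finite mass, kinetic energy and entropy.

For $f\in L^1$ the product $\F f$ need not be integrable, so we cut $f$ into
bounded pieces. A test function $\Phi$ is \emph{admissible} if it is Lipschitz,
has compact support in $[0,T)\times\overline\Omega\times\R^3$, and satisfies the
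reflection condition in \eqref{BC}. A \emph{layer} for the force $\F$ is a
function $g\in C([0,T];L^1_w(\Omega\times\R^3))$ of bounded kinetic energy, with
$0\le g\le1$, such that
\begin{gather}
\int_Q\int g\,\big(\partial_t\Phi+\vv\cdot\nabla\Phi+\F\cdot\nabla_\vv\Phi\big)
+\iint g(0)\Phi(0)=0,\label{weak}\\
\iint\big(g(t)-g(s)\big)\psi=\int_s^t\!\iint g\,\vv\cdot\nabla\psi,\label{mass}
\end{gather}
for all admissible $\Phi$, all Lipschitz $\psi(x)$ and all $s,t\in[0,T]$. The
index $w$ denotes the weak topology.

A pair $(f,\B)$ is a \emph{solution of finite energy} on $[0,T]$ if
\begin{itemize}
\item $f\ge0$ has constant positive mass, $\sup_t\cE(t)<\infty$, and $\phi(t)$
is the solution of \eqref{model}-(a);
\item $\B\in C([0,T];L^2_w)\cap L^2(0,T;H^1)$, $\nu\wedge\B=0$, and
\eqref{model}-(b),(d) hold in $\mathcal D'(Q)$;
\item $f=\sum_{i\ge1}g_i$, where each $g_i$ is a layer for $\F$.
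\end{itemize}
Proposition~\ref{prop:hardy} shows that $\LL\in L^1(Q)$, so these conditions
make sense. The layers are regarded as part of the solution. By \eqref{mass},
the mass $\mu_k=\sum_{i>k}\|g_i(t)\|_1$ of the upper layers is constant in time.

If $\F f$ is integrable on bounded sets, we can sum \eqref{weak} over $i$, and
$f$ is an ordinary weak solution. Conversely, a classical solution with initial
datum $f^{in}$, decaying fast in $\vv$, has the layers
\begin{equation}\label{layers}
g_i=\min\{(f-i+1)_+,1\},\qquad\text{for which}\quad\mu_k=\iint(f^{in}-k)_+ .
\end{equation}
A decomposition of approximate solutions along level sets is used in the
existence proof of \cite{ACF}, and our definition is modelled on it.

\begin{theo}[Nonlinear stability]\label{main}
Let $(f^\ep,\B^\ep)$ be a sequence of solutions of finite energy on $[0,T]$.
Assume that
\begin{equation}\label{H1}
\cE^\ep(t)+\int_0^t\!\int_\Omega\eta|\J^\ep|^2\le\cE_0^\ep
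\quad\text{for all }t\in[0,T],
\end{equation}
with $\cE_0^\ep\to\cE_0<\infty$, and that
\begin{equation}\label{H2}
\inf_\ep\|f^\ep(0)\|_1>0,\qquad \lim_{k\to\infty}\ \sup_\ep\mu_k^\ep=0 .
\end{equation}
Then a subsequence converges to a solution of finite energy $(f,\B)$, which
satisfies \eqref{H1} with right-hand side $\cE_0$. We have $n_e^\ep\ge K_-$ for
a constant $K_->0$, and
\begin{gather*}
f^\ep\to f\ \text{ in }C([0,T];L^1_w),\qquad
\J^\ep\rightharpoonup\J\ \text{ in }L^2(Q),\\
\B^\ep\to\B\ \text{ in }C([0,T];L^2_w)\text{ and strongly in }L^2(0,T;L^q),\quad q<6,\\
(n_I^\ep,n_e^\ep,\jj^\ep)\to(n_I,n_e,\jj)\ \text{ strongly in }L^1(Q),\qquad
\LL^\ep\to\LL\ \text{ in }\mathcal D'(Q).
\end{gather*}
If moreover $f\in L^\infty(0,T;L^p)$ with $33\le p\le\infty$, then $f$ itself
satisfies \eqref{weak}.
\end{theo}

For classical solutions with bounded energy, the condition on $\mu_k^\ep$ says
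exactly that the initial data are equi-integrable. By the Dunford--Pettis
theorem, this is necessary for weak compactness in $L^1$ at $t=0$. When the data
are bounded in $L^\infty$, we have $\mu_k^\ep=0$ for large $k$, and we recover
the stability of ordinary weak solutions proved in \cite{CDPS}.

\begin{theo}[Global existence]\label{exist}
Let $f^{in}\in L^1(\Omega\times\R^3)$ be nonnegative and not zero, and let
$\B^{in}\in L^2(\Omega)^3$ be divergence free. Assume that their energy
$\cE^{in}$ is finite. Then there is a solution of finite energy with these
initial data, defined for all $t\ge0$. It satisfies
$\mu_k=\iint(f^{in}-k)_+$ and, for all $t$,
\[
\cE(t)+\int_0^t\!\int_\Omega\eta|\J|^2\le\cE^{in},\qquad
\iint\beta(f(t))\le\iint\beta(f^{in}),
\]
for every convex $\beta:[0,\infty)\to[0,\infty)$ with $\beta(0)=0$. In
particular it is an ordinary weak solution if $f^{in}\in L^{33}$.
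\end{theo}

We do not prove that these solutions are unique or renormalized. For $\B=0$,
the Lagrangian notion of solution in \cite{CKS} is stronger than ours.

Section~\ref{sec:prel} contains the Hardy inequality which defines $\LL$, and an
example showing that the a priori bounds do not suffice to pass to the limit.
Theorem~\ref{main} is proved in Section~\ref{sec:stab}. The main step removes
the set where $\LL^\ep$ may concentrate. In the induction equation we do this
through a projection of that set on a plane, an idea that comes from the
concentration-cancellation argument of DiPerna and Majda for the Euler equations
\cite{DM}. Section~\ref{sec:imp} treats an imposed magnetic field, and
Section~\ref{sec:constr} constructs the solutions. Auxiliary results are proved
in the appendices.

\section{Preliminaries}\label{sec:prel}

\subsection{The energy balance}

We recall the energy identity of \cite{CDPS}. Classical solutions satisfy
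\[
\frac{d\cE_I}{dt}=\int\jj\cdot(\LL-T_e\nabla\phi),\qquad
\frac{d}{dt}\cG(n_I)=\int\jj\cdot\nabla\phi,\qquad
\frac{d}{dt}\int\frac{|\B|^2}2=-\int(\LL+\eta\J)\cdot\J .
\]
Since $(\J-\jj)\cdot\LL=0$, this gives $\cE'=-\int\eta|\J|^2$, and \eqref{H1}
holds with the initial energy on the right. The dissipation controls the whole
gradient of $\B$. Indeed, in a bounded $\mathcal C^{1,1}$ domain
\cite[Theorem 2.12]{ABDG},
\begin{equation}\label{gaffney}
\|\bb\|_{H^1}\le C\big(\|\bb\|_2+\|\nabla\wedge\bb\|_2\big)
\quad\text{if }\nabla\cdot\bb=0\text{ in }\Omega,\quad
\nu\wedge\bb=0\text{ on }\partial\Omega .
\end{equation}
By \eqref{defG}, the energy is lower semicontinuous for the weak convergence of
$(f,\B)$ in $L^1\times L^2$.

\subsection{A Hardy inequality}

The energy only bounds $\jj$ in $L^1$, and $\B$ is not bounded. The product
$\jj\wedge\B$ becomes integrable after division by $n_e$.

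\begin{prop}[Integrability of Ohm's law]\label{prop:hardy}
Let $(f,\B)$ have positive mass and finite energy, with $\B\in H^1(\Omega)^3$.
Then
\begin{equation}\label{hardy}
\int_\Omega\frac{n_I}{n_e^2}|\B|^2\le\int_\Omega\frac{|\B|^2}{n_e}
+\frac{\lambda^2}2\int_\Omega\frac{|\nabla\B|^2}{n_e^2},
\end{equation}
\begin{equation}\label{L1}
\|\LL\|_{1}\le C\|\B\|_{H^1},
\end{equation}
where $C$ depends on $(f,\B)$ only through a lower bound on the mass and an
upper bound on the energy.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ell}, $n_e\ge K_-$, so $w=e^{-\phi}$ belongs to
$H^1\cap L^\infty$. We use a variant of the ground state substitution (see
\cite{Da}). For $\B$ Lipschitz, test \eqref{model}-(a) with $w^2|\B|^2$:
\[
\int n_Iw^2|\B|^2\le\int w|\B|^2
+\lambda^2\int w^2\big(-2|\nabla\phi|^2|\B|^2+2|\nabla\phi||\B||\nabla\B|\big).
\]
The inequality $-2X^2+2XY\le Y^2/2$ gives \eqref{hardy}. It extends to $H^1$ by
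density and Fatou's lemma. Since $|\jj|^2\le n_I\int|\vv|^2f\,d\vv$, we get
\[
\|\LL\|_1\le K_-^{-1}\|\J\|_2\|\B\|_2
+(2\cE_I)^{1/2}\Big(\int n_Iw^2|\B|^2\Big)^{1/2}\le C\|\B\|_{H^1}.\qedhere
\]
\end{proof}

\begin{rem}[The estimate is critical]
Suppose $0\in\Omega$, and let $\bar f$ be a centered Maxwellian of density one.
Take $\varphi,\chi\ge0$ in $C_c^\infty(\R^3)$ with $\int\varphi=1$ and
$\int\vv\chi=\mathbf e_1$. Take a divergence free $\bb\in C_c^\infty$ equal to
$\mathbf e_2$ on the support of $\varphi$, and set
\[
f^r=\bar f+r^{-1/2}\varphi(x/r)\chi(r^{1/2}\vv),\qquad \B^r=r^{-1/2}\bb(x/r).
\]
As $r\to0$, the energy and $\|f^r\|_3$ stay bounded, $f^r\to\bar f$ in $L^1$, and
$\B^r\rightharpoonup0$ in $H^1$. By comparison,
$0\le\phi^r\le(1-\lambda^2\Delta)^{-1}(n_I^r-1)\le C$. Moreover
$\J^r\wedge\B^r\to0$ in $L^1$, whereas
$\jj^r\wedge\B^r=r^{-3}\varphi(x/r)\mathbf e_3$. A subsequence of $\LL^r$
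therefore tends to a nonzero Dirac mass. So the convergence of $\LL^\ep$ in
Theorem~\ref{main} has to come from the evolution equations.
\end{rem}

\section{Proof of the stability theorem}\label{sec:stab}

\subsection{A priori bounds}

From \eqref{H1} and \eqref{gaffney} we obtain
\begin{equation}\label{bounds}
\sup_{t}\cE^\ep(t)+\int_0^T\|\B^\ep\|_{H^1}^2\,dt\le C .
\end{equation}
The passage to the limit in the equations uses only \eqref{H2} and
\eqref{bounds}. Taking $\psi=1$ in \eqref{defG} bounds the mass.
Lemma~\ref{lem:ell} and \eqref{L1} give
\begin{equation}\label{bounds2}
n_e^\ep\ge K_->0,\qquad
\|\nabla\phi^\ep\|_{L^\infty_tL^2_x}+\|\LL^\ep\|_{L^2_tL^1_x}\le C .
\end{equation}
Put $\bar\mu_k=\sup_\ep\mu_k^\ep$. For a given $k$, let $n_\sharp^\ep$ and
$\jj_\sharp^\ep$ be the density and the current of $\sum_{i>k}g_i^\ep$. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:mom},
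\begin{equation}\label{tails}
\|n_\sharp^\ep(t)\|_1+\|\jj_\sharp^\ep(t)\|_1\le C\sqrt{\bar\mu_k},\qquad
\|(\jj^\ep-\jj_\sharp^\ep)(t)\|_{5/4}\le Ck^{1/5}.
\end{equation}
Summing \eqref{mass} over $i>k$ gives, for Lipschitz $\psi$,
\begin{equation}\label{cont}
\int_\Omega\big(n_\sharp^\ep(t)-n_\sharp^\ep(s)\big)\psi
=\int_s^t\!\int_\Omega\jj_\sharp^\ep\cdot\nabla\psi .
\end{equation}

\subsection{Space-time compactness}\label{ssec:comp}

For $\psi\in C^1_c(\Omega\times\R^3)$, the time derivative of
$\iint g_i^\ep\psi$ is bounded in $L^2(0,T)$, by \eqref{weak} and
\eqref{bounds2}. The functions $g_i^\ep(t)$ lie between $0$ and $1$ and have
bounded kinetic energy, so they stay in a weakly compact subset of $L^1$. By
Ascoli's theorem and a diagonal extraction,
\[
g_i^\ep\to g_i\quad\text{in }C([0,T];L^1_w)\quad\text{for every }i .
\]
Set $f=\sum g_i$. As $\bar\mu_k\to0$, we also have $f^\ep\to f$ in
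$C([0,T];L^1_w)$.

In the same way \eqref{model}-(b) gives $\B^\ep\to\B$ in $C([0,T];L^2_w)$, hence
in $C([0,T];H^{-1})$. With \eqref{bounds} and interpolation, the convergence is
weak in $L^2(0,T;H^1)$ and strong in $L^2(0,T;L^q)$ for $q<6$. The divergence
constraint and the boundary condition on $\B$ pass to the limit. So do
\eqref{H1} and \eqref{bounds}, by lower semicontinuity.

The products $\F^\ep g_i^\ep$ are bounded in $L^1$ on bounded sets. The
averaging Lemma~\ref{lem:av} therefore gives
\begin{equation}\label{av}
\int g_i^\ep\psi\,d\vv\to\int g_i\psi\,d\vv\quad\text{in }L^1(Q)
\end{equation}
for every bounded $\psi(t,x,\vv)$ with bounded support. Large velocities are
controlled by the kinetic energy, and the upper layers by \eqref{tails}. Hence
$n_I^\ep$, $\jj^\ep$ and, for each $k$, $n_\sharp^\ep$, $\jj_\sharp^\ep$ converge
in $L^1(Q)$ to the corresponding moments of the limit. The limit satisfies
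\eqref{mass} and \eqref{tails}.

Let $n_e=e^\phi$ be the electron density associated with $n_I$. By
Lemma~\ref{lem:ell}(ii), $n_e^\ep\to n_e$ in $L^1(Q)$. By \eqref{bounds2},
$1/n_e^\ep\to1/n_e$ boundedly in measure, $\phi^\ep\to\phi$ in $L^1(Q)$, and
$\nabla\phi^\ep\rightharpoonup\nabla\phi$ in $L^2(Q)$. We define $\LL$ and $\F$
from the limit $(f,\B)$. Proposition~\ref{prop:hardy} shows that
$\LL\in L^1(Q)$.

\subsection{Cancellation of concentrations}

Fix $k$ and $\delta\in(0,1)$, and put $\sigma=\sqrt{\bar\mu_k}/\delta$. From now
on the constants $C$ do not depend on $\ep$, $k$ or $\delta$. We introduce the
Newtonian potential of the upper layers,
\[
U^\ep(t,x)=\int_\Omega\frac{n_\sharp^\ep(t,x')}{4\pi|x-x'|}\,dx',
\]
and we define $U$ from $n_\sharp$ in the same way. There is little concentration
where this potential is small.

\begin{prop}[Convergence where the potential is small]\label{prop:good}
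Let $\ba^\ep\to\ba$ in measure on $Q$, with $|\ba^\ep|\le A$. Assume that
$\ba^\ep=0$ on $\{U^\ep>\delta\}$ and $\ba=0$ on $\{U>\delta\}$. Then
\[
\limsup_{\ep\to0}\Big|\int_Q\ba^\ep\cdot\LL^\ep-\int_Q\ba\cdot\LL\Big|
\le CA\sqrt\delta .
\]
\end{prop}

\begin{proof}
Write
\[
\ba^\ep\cdot\LL^\ep=\big(\J^\ep-(\jj^\ep-\jj_\sharp^\ep)\big)\cdot
\frac{\B^\ep\wedge\ba^\ep}{n_e^\ep}
-\jj_\sharp^\ep\cdot\frac{\B^\ep\wedge\ba^\ep}{n_e^\ep}.
\]
The quotient converges strongly in $L^2_tL^5_x$. By \eqref{tails}, its factor in
the first term converges weakly in $L^2_tL^{5/4}_x$. So the integral of the
first term converges. For the second term, Lemma~\ref{lem:trace} gives at almost
every time
\[
\int_{\{U^\ep\le\delta\}}|\jj_\sharp^\ep||\B^\ep|\,dx\le
(2\cE_I^\ep)^{1/2}\Big(\int_{\{U^\ep\le\delta\}}n_\sharp^\ep|\B^\ep|^2dx\Big)^{1/2}
\le C\sqrt\delta\,\|\B^\ep\|_{H^1}.
\]
The same bound holds for the limit, and we integrate in time.
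\end{proof}

On the remaining set we use Faraday's law. The next proposition says that the
first component of an electric field has a small integral on a union of lines
parallel to $\mathbf e_1$, provided this union has a small cross-section and
does not move too fast. We write $x=(x_1,y)$ with $y\in\R^2$.

\begin{prop}[Cancellation in Faraday's law]\label{prop:cancel}
Let $\E\in L^1(Q)$ and $\B\in L^1(0,T;L^6)$ satisfy
$\partial_t\B+\nabla\wedge\E=0$ in $\mathcal D'(Q)$. Let
$\gamma:[0,T]\times\R^2\to[0,1]$ and $\rho>0$ be such that
\[
\|\gamma(t)\|_{L^1(\R^2)}\le\rho,\qquad
\|\gamma(t)-\gamma(s)\|_{L^1(\R^2)}\le\rho\,|t-s|^{7/8}\quad\text{for }|t-s|\le1 .
\]
Then, for every $\zeta\in C_c^\infty(Q)$,
\[
\Big|\int_Q\zeta\,\gamma(t,y)\,E_1\Big|\le
C_\zeta\,(\rho+\rho^{1/3})\big(\|\E\|_{L^1(Q)}+\|\B\|_{L^1_tL^6_x}\big).
\]
\end{prop}

\begin{proof}
We may assume that the sum of the two norms is one. Extend $\gamma$ by
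$\gamma(T)$ for $t>T$, and set $\bar E(t,y)=\int\zeta E_1\,dx_1$. Faraday's law
contains the relations
\[
\partial_2E_1=\partial_tB_3+\partial_1E_2,\qquad
\partial_3E_1=-\partial_tB_2+\partial_1E_3 .
\]
Multiplying by $\zeta$ and integrating in $x_1$, we find
$\nabla_y\bar E=\partial_tb+R$, where
\[
b=\int\zeta\,(B_3,-B_2)\,dx_1,\qquad
R=\int\big[E_1\nabla_y\zeta-\partial_1\zeta\,(E_2,E_3)
-\partial_t\zeta\,(B_3,-B_2)\big]dx_1 .
\]
These functions have compact support in $(0,T)\times\R^2$, and
$\|\bar E\|_{L^1}+\|R\|_{L^1}+\|b\|_{L^1_tL^6_y}\le C_\zeta$.

Take $\omega\in C_c^\infty(\R^2)$ of integral one and put
$\omega_m=4^m\omega(2^m\cdot)$. Since $\omega_1-\omega_0$ has mean zero, it equals
$\nabla\cdot\Gamma$ for some $\Gamma\in C_c^\infty(\R^2)^2$. Then
$\omega_{m+1}-\omega_m=\nabla\cdot\Gamma_m$ with $\Gamma_m=2^m\Gamma(2^m\cdot)$.
With convolutions in $y$, we have in $L^1$
\[
\bar E=\omega_0*\bar E+\sum_{m\ge0}\bar E_m,\qquad
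\bar E_m=(\omega_{m+1}-\omega_m)*\bar E=\partial_t(\Gamma_m*b)+\Gamma_m*R .
\]
Since $\|\Gamma_m\|_p=C2^{m(1-2/p)}$, Young's inequality gives
\[
\|\bar E_m\|_{L^1_tL^\infty_y}\le C_\zeta4^m,\qquad
\|\Gamma_m*b\|_{L^1_tL^\infty_y}\le C_\zeta2^{-2m/3},\qquad
\|\Gamma_m*R\|_{L^1_tL^{3/2}_y}\le C_\zeta2^{-m/3}.
\]
For $\tau\le1$, the average
$\gamma_\tau(t)=\tau^{-1}\int_t^{t+\tau}\gamma(s)\,ds$ satisfies at every time
\[
\|\gamma-\gamma_\tau\|_1\le\rho\,\tau^{7/8},\qquad
\|\partial_t\gamma_\tau\|_1\le\rho\,\tau^{-1/8},\qquad
\|\gamma_\tau\|_3\le\rho^{1/3}.
\]
An integration by parts in time now yields
\begin{align*}
\Big|\iint\gamma\bar E_m\Big|
&=\Big|\iint\big[(\gamma-\gamma_\tau)\bar E_m
-\partial_t\gamma_\tau\,(\Gamma_m*b)+\gamma_\tau\,(\Gamma_m*R)\big]\Big|\\
&\le C_\zeta\big(\rho\,\tau^{7/8}4^m+\rho\,\tau^{-1/8}2^{-2m/3}
+\rho^{1/3}2^{-m/3}\big).
\end{align*}
With $\tau=2^{-8m/3}$ this is at most $C_\zeta(\rho+\rho^{1/3})2^{-m/3}$, which
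is summable. The remaining term $\iint\gamma\,(\omega_0*\bar E)$ is bounded by
$C_\zeta\rho$.
\end{proof}

\subsection{Passing to the limit}

\paragraph{The induction equation.}
Let $D\subset\R^2$ be a disc containing the projection of $\Omega$. Writing
$x'=(x_1',y')$, define
\[
V^\ep(t,y)=\int_\Omega\frac{n_\sharp^\ep(t,x')}{4\pi|y-y'|}\,dx',\qquad
\gamma^\ep=\min\{V^\ep/\delta,1\}\,\mathbf 1_D ,
\]
and define $V$, $\gamma$ from $n_\sharp$ in the same way. Since
$U^\ep(t,x)\le V^\ep(t,y)$, we have $\gamma^\ep=1$ at the points of $Q$ where
$U^\ep>\delta$, and likewise for the limit. The kernel $1/|y|$ is locally
integrable in $\R^2$. Therefore $\gamma^\ep\to\gamma$ in $L^1$, and
$\|\gamma^\ep(t)\|_1+\|\gamma(t)\|_1\le C\sigma$.

We check the regularity in time. For $0<r\le1$, define $V_r^\ep$ with the
Lipschitz kernel $1/(4\pi\max\{|y|,r\})$. This kernel differs from the original
one by $O(r)$ in $L^1(\R^2)$, and its gradient is $O(\ln(e/r))$ in $L^1$ of any
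fixed disc. By \eqref{tails} and \eqref{cont},
\[
\|V^\ep(t)-V^\ep_r(t)\|_{L^1(D)}\le C\sqrt{\bar\mu_k}\,r,\qquad
\|V_r^\ep(t)-V_r^\ep(s)\|_{L^1(D)}\le C\sqrt{\bar\mu_k}\,|t-s|\ln\frac er .
\]
Choosing $r=|t-s|$, we obtain
$\|\gamma^\ep(t)-\gamma^\ep(s)\|_1\le C\sigma|t-s|^{7/8}$ for $|t-s|\le1$.

Put $\E^\ep=\LL^\ep+\eta\J^\ep$ and $\E=\LL+\eta\J$, and let
$\zeta\in C_c^\infty(Q)$. We split $\zeta$ into $\zeta\gamma^\ep$ and
$\zeta(1-\gamma^\ep)$. Proposition~\ref{prop:cancel} applies to the first part,
with $\rho=C\sigma$. For the second part we use Proposition~\ref{prop:good} with
$\ba^\ep=\zeta(1-\gamma^\ep)\mathbf e_1$, and the weak convergence of $\J^\ep$.
This gives
\[
\limsup_{\ep\to0}\Big|\int_Q\zeta\,(E_1^\ep-E_1)\Big|\le
C_\zeta\big(\sigma+\sigma^{1/3}+\sqrt\delta\big)+\int_Q\gamma\,|\zeta E_1| .
\]
The left-hand side depends neither on $k$ nor on $\delta$. Let $k\to\infty$ with
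$\delta$ fixed. Then $\sigma\to0$, and $\gamma\to0$ in measure, so the last
integral tends to zero because $\E\in L^1(Q)$. Next let $\delta\to0$. The other
components are treated by a cyclic permutation of the coordinates. Thus
$\LL^\ep\to\LL$ in $\mathcal D'(Q)$, and the limit satisfies \eqref{model}-(b).

\paragraph{The kinetic equation.}
Fix $i$ and an admissible $\Phi$. The only nonlinear term in \eqref{weak} is the
integral over $Q$ of
\[
I^\ep=\int g_i^\ep\,\F^\ep\cdot\nabla_\vv\Phi\,d\vv
=\mathbf p^\ep\cdot(\LL^\ep-T_e\nabla\phi^\ep)+\mathbf q^\ep\cdot\B^\ep,
\]
where $\mathbf p^\ep=\int g_i^\ep\nabla_\vv\Phi\,d\vv$ and
$\mathbf q^\ep=\int g_i^\ep\,\nabla_\vv\Phi\wedge\vv\,d\vv$. These two averages
are uniformly bounded, and they converge in measure by \eqref{av}. Let
$I\in L^1(Q)$ be the same expression for the limit.

This time we use the cutoff $\theta^\ep=\min\{U^\ep/\delta,1\}$. It converges in
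$L^1(Q)$ to $\theta=\min\{U/\delta,1\}$, and $\|\theta\|_{L^1(Q)}\le C\sigma$.
Define $U_r^\ep$ and $\theta_r^\ep$ with the kernel
$K_r=1/(4\pi\max\{|x|,r\})$. By \eqref{cont}, $U_r^\ep$ is Lipschitz in $(t,x)$,
with
\[
\nabla U_r^\ep=\nabla K_r*n_\sharp^\ep,\qquad
\partial_tU_r^\ep=-\nabla K_r*\jj_\sharp^\ep .
\]
Since $|\nabla K_r|\le1/(4\pi|x|^2)$, we deduce from \eqref{tails} that
\[
\|\theta_r^\ep(t)\|_{L^1(\Omega)}+\|\nabla_{t,x}\theta_r^\ep(t)\|_{L^1(\Omega)}
\le C\sigma
\]
uniformly in $r$ and $t$. The function $\theta_r^\ep\Phi$ is admissible, because
$\theta_r^\ep$ does not depend on $\vv$. We insert it in \eqref{weak}, use
$0\le g_i^\ep\le1$, and let $r\to0$. This gives
$|\int_Q\theta^\ep I^\ep|\le C_\Phi\sigma$. Proposition~\ref{prop:good}, with
$\ba^\ep=(1-\theta^\ep)\mathbf p^\ep$, then yields
\[
\limsup_{\ep\to0}\Big|\int_Q(I^\ep-I)\Big|\le
C_\Phi\big(\sigma+\sqrt\delta\big)+\int_Q\theta\,|I| .
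\]
Letting $k\to\infty$ and then $\delta\to0$, we see that $g_i$ is a layer for
$\F$.

\paragraph{Ordinary weak solutions.}
Suppose finally that $f\in L^\infty_tL^p$ with $p\ge33$. By interpolation with
$L^1$ we may take $p=33$. Then $\int_{|\vv|\le R}f\,d\vv\in L^\infty_tL^{33}_x$
for every $R$, and $\jj\in L^\infty_tL_x^{81/65}$ by Lemma~\ref{lem:mom}. We
also have $\B\in L^2_tL^6_x$, $\J\wedge\B\in L^1_tL^{3/2}_x$ and
$\nabla\phi\in L^\infty_tL^2_x$. Since
\[
\frac1{33}+\frac{65}{81}+\frac16=\frac{1781}{1782}<1,
\]
the product $\F f$ is integrable on bounded sets, and we can sum \eqref{weak}
over $i$. Theorem~\ref{main} is proved. \qed

\section{An imposed magnetic field at the boundary}\label{sec:imp}

To model confinement, the condition on $\B$ in \eqref{BC} is replaced in
\cite{CDPS} by
\begin{equation}\label{BCimp}
\nu\wedge(\B-\B_\imp)=0\quad\text{on }\partial\Omega .
\end{equation}
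We take $\B_\imp\in W^{1,\infty}(\Omega)^3$ divergence free, and we put
$\J_\imp=\nabla\wedge\B_\imp$ and $\kappa=\|\J_\imp\|_\infty$. For bounded $f$,
the energy is estimated in \cite{CDPS} up to the time $\log(1+C/\kappa)$.
Inequality \eqref{L1} gives a time of order $1/\kappa$, for all data of finite
energy. We do not know whether a global bound holds when $\kappa>0$.

\begin{theo}\label{theo:imp}
For data as in Theorem~\ref{exist}, there is a solution of finite energy with
the boundary condition \eqref{BCimp} on $[0,T^\star]$, where $T^\star=c/\kappa$.
It is global if $\kappa=0$. The constant $c>0$ depends only on $\Omega$,
$\lambda$, $T_e$, $\eta$, a lower bound on the mass, and upper bounds on
$\cE^{in}$ and $\|\B_\imp\|_{W^{1,\infty}}$.

Classical solutions obey \eqref{bounds} for every finite $T\le T^\star$. For
sequences of solutions satisfying \eqref{H2}, \eqref{bounds} and \eqref{BCimp},
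all the conclusions of Theorem~\ref{main} other than \eqref{H1} hold.
\end{theo}

\begin{proof}
Put $\B_\pert=\B-\B_\imp$ and $\J_\pert=\nabla\wedge\B_\pert$. Let $\cE^\pert$ be
the energy of $(f,\B_\pert)$. For a classical solution we test
\eqref{model}-(b) with $\B_\pert$ and use $\jj\cdot\LL=\J\cdot\LL$. We find the
balance of \cite{CDPS},
\begin{equation}\label{pert}
\frac{d}{dt}\cE^\pert+\int\eta|\J_\pert|^2=\int(\LL-\eta\J_\pert)\cdot\J_\imp .
\end{equation}
As long as $\cE^\pert\le\cE^\pert(0)+1$, inequalities \eqref{gaffney} and
\eqref{L1} bound the right-hand side by $C\kappa(1+\|\J_\pert\|_2)$. Since
$\kappa\le C\|\B_\imp\|_{W^{1,\infty}}$, we get
\[
\frac{d}{dt}\cE^\pert+\frac{\eta_{\min}}2\|\J_\pert\|_2^2\le C_1\kappa .
\]
By continuity this inequality persists up to $T^\star=1/(C_1\kappa)$, and
\eqref{bounds} follows. Section~\ref{sec:stab} then applies, and \eqref{BCimp}
is preserved by weak convergence in $L^2(0,T;H^1)$. Existence is proved in the
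next section.
\end{proof}

\section{Construction of solutions}\label{sec:constr}

We prove the existence statements of Theorems~\ref{exist} and~\ref{theo:imp}
together. The first one corresponds to $\B_\imp=0$. Separating free transport
from acceleration is in the spirit of \cite{CDPS}, but we apply the splitting to
a regularized system. For $N$ large we start from the layers
\[
g_i^{in}=\min\{(f^{in}-i+1)_+,1\}\,\mathbf 1_{|\vv|\le N},\qquad 1\le i\le N .
\]
Their sum is $f_N^{in}=\min\{f^{in},N\}\mathbf 1_{|\vv|\le N}\not\equiv0$. The
integer $N$ is fixed until the last step.

\subsection{A regularized system}

For $l\ge1$, let $S=S_l$ be the Neumann heat semigroup at time $1/l$, acting on
vectors componentwise. We use the following standard facts \cite{Da,Gr}. The
operator $S$ is symmetric, preserves positivity and constants, and is bounded
from $L^1$ to $C^1(\overline\Omega)$. It does not increase $\|\nabla\psi\|_2$.
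Finally, $S_l$ tends strongly to the identity in $L^p$ for $1\le p<\infty$.

Let $(\Psi_m)$ be a sequence in $C_c^\infty(\Omega)^3$ which is dense in this
space for the $C^1$ norm. Put $\bb_m=\Psi_m-\nabla q_m$, where
$q_m\in H^1_0$ and $\Delta q_m=\nabla\cdot\Psi_m$. Then
$\bb_m\in H^1\cap L^\infty$ is divergence free, $\nu\wedge\bb_m=0$, and
$\nabla\wedge\bb_m=\nabla\wedge\Psi_m$. Moreover
$\int\B\cdot\bb_m=\int\B\cdot\Psi_m$ whenever $\B\in L^2$ is divergence free.
Let $X_l$ be the span of $\bb_1,\dots,\bb_l$.

With $\phi[n]$ as in Lemma~\ref{lem:ell}, define
\begin{equation}\label{reg}
\begin{gathered}
\phi=\phi[Sn_I],\qquad \Z=e^{-\phi}(\J-S\jj)\wedge\B,\qquad
\LL=\frac{\Z}{1+|\Z|/l},\\
\F=-T_e\nabla S\phi+S\LL+\vv\wedge\B .
\end{gathered}
\end{equation}
We look for layers $g_1,\dots,g_N$ for this force, with sum $f$, and for
$\B=\B_\imp+\B_\pert$ with $\B_\pert(t)\in X_l$, such that
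\begin{equation}\label{gal}
\frac{d}{dt}\int\B\cdot\bb+\int(\LL+\eta\J)\cdot\nabla\wedge\bb=0
\quad\text{for all }\bb\in X_l .
\end{equation}
Initially $\B_\pert$ is the $L^2$ projection of $\B^{in}-\B_\imp$ on $X_l$. Once
the mass is fixed, $Sn_I$ is bounded, and so is $\phi$ by Lemma~\ref{lem:ell}.
Hence $|\F-\vv\wedge\B|\le C_l$.

\subsection{Splitting}

We need the billiard flow in $\Omega$. It is defined almost everywhere, has
finitely many reflections in finite time, and preserves $dx\,d\vv$. The
classical argument \cite[Chapter 6]{CFS} applies to our domain, as follows.
Give $\partial\Omega\times\R^3$ the measure
$d\xi=|\vv\cdot\nu|\,d\mathcal H^2d\vv$, and apply the area formula to the
projection of $\partial\Omega$ along $\vv$. It shows that almost every line
meets $\partial\Omega$ transversally at finitely many points, that the map from
one end of a chord to the other preserves $\xi$, and that $dx\,d\vv=d\xi\,dt$
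along the chords. Reflection also preserves $\xi$, which is finite on
$\{|\vv|\le R\}$. By Poincar\'e's recurrence theorem, the sum of the successive
flight times is infinite almost everywhere. The flow is then the suspension of a
measure preserving map.

Let $h>0$ and $t_m=mh$. One step of the scheme has three stages.
\begin{enumerate}
\item On $[t_m,t_{m+1})$, transport the $g_i^h$ by the billiard flow.
\item With the resulting $n_I^h$ and $\jj^h$, solve \eqref{gal} on this
interval. It is an ordinary differential equation, locally Lipschitz and of
linear growth in $\B_\pert$. This defines $\B^h$, and then $\F^h$ by
\eqref{reg}.
\item Solve $\partial_t\tilde g_i^h+\F^h\cdot\nabla_\vv\tilde g_i^h=0$ on the same
interval, starting from $g_i^h(t_{m+1}^-)$. Take the final value as
$g_i^h(t_{m+1})$.
\end{enumerate}
For each $x$, the flow in the third stage is an isometry of the velocity space.
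Thus $0\le g_i^h\le1$, and the masses and $\iint\beta(f^h)$ are conserved. The
supports lie in $\{|\vv|\le N+C_l(t+h)\}$. On bounded time intervals,
$\B^h_\pert$ is bounded and Lipschitz with values in $X_l$, uniformly in $h$. If
$t^+$ denotes the first grid point after $t$, then for admissible $\Phi$
\begin{equation}\label{scheme}
\int_Q\int\Big[g_i^h\,(\partial_t\Phi+\vv\cdot\nabla\Phi)
+\tilde g_i^h\,\F^h\cdot\nabla_\vv\Phi(t^+)\Big]+\iint g_i^{in}\Phi(0)=0 .
\end{equation}

For $\psi\in C_c^1(\Omega\times\R^3)$ we have
\[
\Big|\iint\big(g_i^h(t)-g_i^h(s)\big)\psi\Big|\le C(|t-s|+h),\qquad
\Big|\iint\big(\tilde g_i^h(t)-g_i^h(t)\big)\psi\Big|\le Ch .
\]
So, along a sequence $h\to0$ and for every $t$, the functions $g_i^h(t)$ and
$\tilde g_i^h(t)$ have the same weak limit $g_i(t)$, which is weakly continuous
in $t$. We may also assume that $\B^h$ converges locally uniformly. Since $S$ is
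compact, $Sn_I^h(t)$ and $S\jj^h(t)$ converge uniformly on $\Omega$. By
Lemma~\ref{lem:ell}(ii), $\LL^h$ and $\F^h$ then converge in $L^1$ on bounded
sets. We pass to the limit in \eqref{gal} and \eqref{scheme}, first for $\Phi$
mollified in time, and then for all admissible $\Phi$ by approximation. Relation
\eqref{mass} follows from \eqref{weak}, since the velocity supports are bounded.
The regularized system is solved, and
$\iint\beta(f(t))\le\iint\beta(f^{in})$ by lower semicontinuity.

\subsection{The energy of the regularized system}

The bounded velocity support allows the test function $|\vv|^2/2$. Since
$(\J-S\jj)\cdot\LL=0$, we get
\[
\frac{d\cE_I}{dt}=\int S\jj\cdot\LL-T_e\int\jj\cdot\nabla S\phi
=\int\J\cdot\LL-T_e\int\jj\cdot\nabla S\phi .
\]
The supremum in \eqref{defG} for $Sn_I(t)$ is attained at $\phi(t)$. Using
$\phi(s)$ and $\phi(t)$ as competitors, and then \eqref{mass}, we find
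\[
\int_s^t\!\!\int\jj(\tau)\cdot\nabla S\phi(s)\,dx\,d\tau\le
\cG(Sn_I(t))-\cG(Sn_I(s))\le
\int_s^t\!\!\int\jj(\tau)\cdot\nabla S\phi(t)\,dx\,d\tau .
\]
By \eqref{mass}, $Sn_I$ is locally Lipschitz in time with values in $L^1$. By
Lemma~\ref{lem:ell} the same is true of $\phi$, so $\nabla S\phi$ is continuous
in time with values in $L^\infty$. It follows that
$\frac{d}{dt}\cG(Sn_I)=\int\jj\cdot\nabla S\phi$. Taking $\bb=\B_\pert$ in
\eqref{gal}, we obtain \eqref{pert}, with $\cG(Sn_I)$ in place of $\cG(n_I)$.

We also have $|S\jj|^2\le Sn_I\;S\big(\int|\vv|^2f\,d\vv\big)$. So the proof of
\eqref{L1} applies to $\Z$, with a constant that depends only on the mass and on
this modified energy. The argument of Section~\ref{sec:imp} is therefore valid
for the regularized system.

It remains to control the initial energy. The densities $S_ln_N^{in}$ have the
same mass and are bounded uniformly in $l$, so their potentials are uniformly
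bounded. Then \eqref{defG} gives
$|\cG(S_ln_N^{in})-\cG(n_N^{in})|\le C_N\|S_ln_N^{in}-n_N^{in}\|_1\to0$. By
Lemma~\ref{lem:ell}(iv), $\cG(n_N^{in})\to\cG(n_I^{in})$. Hence, for $N$ large
and $l\ge l(N)$, the bounds \eqref{bounds} (for the modified energy) and
\eqref{bounds2} hold for every finite $T\le T^\star$. Neither the constants nor
$T^\star$ depend on $l$ or $N$.

\subsection{Removing the regularization}

Let $l\to\infty$ with $N$ fixed. The arguments of Section~\ref{ssec:comp} give
the convergence of the layers, of their moments and of $\B^l$. For the
equicontinuity of $\B^l$ in time, we use \eqref{gal} with $\bb=\bb_m$. We also
have $S_ln_I^l\to n_I$ in $L^1(Q)$, and weakly in $L^1(\Omega)$ at every time.
Therefore the energy is lower semicontinuous along the sequence,
$\phi^l\to\phi=\phi[n_I]$ in $L^1(Q)$, and
$\nabla S_l\phi^l\rightharpoonup\nabla\phi$ in $L^2(Q)$.

Since $f^l\le N$, the currents $S_l\jj^l$ are bounded in $L^\infty_tL^{5/4}_x$,
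and they converge to $\jj$ in $L^1(Q)$. The fields $\B^l$ are bounded in
$L^2_tL^6_x\cap L^{10/3}(Q)$, and $e^{-\phi^l}\B^l$ converges in $L^2_tL^5_x$.
So $\Z^l$ is bounded in $L^{30/29}(Q)$, and it converges weakly in this space to
$\LL=(\J-\jj)\wedge\B/n_e$. Moreover
\[
\|\LL^l-\Z^l\|_{L^1(Q)}\le l^{-1/29}\int_Q|\Z^l|^{30/29}\to0 .
\]
Thus $\LL^l$ and $S_l\LL^l$ also converge weakly to $\LL$ in $L^{30/29}(Q)$.
With \eqref{av}, we can pass to the limit in \eqref{weak}, \eqref{mass} and
\eqref{gal}. The density of $(\Psi_m)$ gives \eqref{model}-(b) and
$\B(0)=\B^{in}$. We have obtained a solution of finite energy with data
$(f_N^{in},\B^{in})$. It satisfies the energy inequality if $\B_\imp=0$.

Finally let $N\to\infty$. These solutions satisfy \eqref{bounds} uniformly.
Their initial masses and energies converge to those of $(f^{in},\B^{in})$, and
$\mu_k^N$ increases to $\iint(f^{in}-k)_+$. So \eqref{H2} holds and
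Section~\ref{sec:stab} applies. When $\kappa=0$ we add a diagonal extraction as
$T\to\infty$. The inequalities for $\iint\beta(f)$ are preserved in both limits
by lower semicontinuity. This proves Theorems~\ref{exist}
and~\ref{theo:imp}. \qed

\appendix

\section{Control of the ion current}

The following interpolation inequality is classical.

\begin{lemme}\label{lem:mom}
Let $f\ge0$, $1<p\le\infty$, $\alpha=\frac{p}{5p-3}$ and $s=\frac{5p-3}{4p-2}$.
Then
\[
\Big\|\int|\vv|f\,d\vv\Big\|_{s}\le C\|f\|_p^{\alpha}
\Big(\iint|\vv|^2f\Big)^{1-\alpha}.
\]
\end{lemme}

\begin{proof}
For every $R>0$,
$\int|\vv|f\,d\vv\le CR^{4-3/p}\|f(x,\cdot)\|_p+R^{-1}\int|\vv|^2f\,d\vv$.
Optimize in $R$, and apply H\"older's inequality in $x$ with
$1/s=\alpha/p+1-\alpha$.
\end{proof}

\section{A lower bound on $n_e$ in terms of the energy}

Property (ii) below is the $L^1$ contraction of Brezis and Strauss \cite{BS}.
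The lower bounds in \cite{CDPS,CKS} depend on an $L^p$ norm of $n$ with $p>1$,
whereas (iii) involves only the mass and the energy.

\begin{lemme}\label{lem:ell}
Let $n\ge0$ have mass $M\in(0,\infty)$, and assume $\cG(n)<\infty$. There is a
unique $\phi=\phi[n]\in H^1(\Omega)$ with $e^\phi\in L^1$ such that
\begin{equation}\label{ell}
\int\big(\lambda^2\nabla\phi\cdot\nabla\psi+e^\phi\psi\big)=\int n\psi
\quad\text{for all }\psi\in H^1\cap L^\infty .
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] $\cG(n)$ equals
$W(\phi):=\int\big(\frac{\lambda^2}2|\nabla\phi|^2+\phi e^\phi-e^\phi+1\big)$.
\item[(ii)] $\|(e^{\phi[n]}-e^{\phi[n']})_+\|_1\le\|(n-n')_+\|_1$.
\item[(iii)] $e^\phi\ge K_->0$, where $K_-$ depends only on $\Omega$, $\lambda$,
a lower bound on $M$ and an upper bound on $\cG(n)$.
\item[(iv)] If $n_N\ge0$ are bounded functions increasing to $n$, then
$\cG(n_N)\to\cG(n)$.
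\end{itemize}
\end{lemme}

\begin{proof}
Given two solutions $\phi$ and $\phi'$, test the difference of the equations
with $\min\{(\phi-\phi')_+/s,1\}$ and let $s\to0$. This proves (ii), and hence
uniqueness and the comparison principle. Inserting \eqref{ell} in \eqref{defG},
and using $e^\phi\psi-e^\psi\le\phi e^\phi-e^\phi$, we also see that
$\cG(n)\le W(\phi)$ for any solution.

Next we bound a solution from below in terms of $M$ and $W(\phi)$. We have
$\int e^\phi=M$. Choose $A>e$ such that $W(\phi)\le M(\ln A-1)/4$, and put
$a=M/(4|\Omega|)$. Each of the sets $\{e^\phi>A\}$ and $\{e^\phi<a\}$ carries at
most a quarter of the integral of $e^\phi$. Therefore
$|\{e^\phi\ge a\}|\ge M/(2A)$. The function $(\ln a-\phi)_+$ vanishes on this
set, so Poincar\'e's inequality bounds it in $L^2$. This bounds $u=(-\phi)_+$ in
$L^2$.

Let $z\ge0$ solve $-\lambda^2\Delta z+z=1+u$ with the Neumann condition. Then
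$\|z\|_\infty\le C\|z\|_{H^2}\le C(1+\|u\|_2)$. Test the sum of the equations
for $\phi$ and $z$ with $\psi=\min\{(-\phi-z)_+,1\}$. Where $\psi>0$, we have
$e^\phi\le1$ and $u-z\ge\psi$. Hence
\[
-\lambda^2\int|\nabla\psi|^2=\int(n+1-e^\phi+u-z)\psi\ge\int\psi^2 .
\]
So $\psi=0$, that is, $\phi\ge-z$. This will give (iii) once (i) is known.

Suppose that $n$ is bounded. If $\bar\psi$ is the mean of $\psi$, then
$\int n\psi\le M\bar\psi+C\|\nabla\psi\|_2$ and
$\int e^\psi\ge|\Omega|e^{\bar\psi}$. So the concave functional in \eqref{defG}
tends to $-\infty$ at infinity in $H^1$. Its maximizer $\phi$ solves
\eqref{ell}. Comparison with a constant gives $e^\phi\le\|n\|_\infty$, and
$\phi$ is bounded below by the previous step. The choice $\psi=\phi$ then proves
(i).

In general, take bounded $n_N\not\equiv0$ increasing to $n$. The functions
$\phi_N=\phi[n_N]$ increase, so $\phi_N\ge\phi_1\ge-C$. Using $\phi_N$ as a
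competitor for $\cG(n)$, we find
\[
W(\phi_N)=\cG(n_N)\le\cG(n)+C\|n-n_N\|_1 .
\]
Thus $\phi_N$ is bounded in $H^1$, and its limit $\phi$ solves \eqref{ell} by
monotone convergence. Finally,
\[
W(\phi)\le\liminf\cG(n_N)\le\limsup\cG(n_N)\le\cG(n)\le W(\phi),
\]
which proves (i) and (iv).
\end{proof}

\section{A trace inequality}

This estimate belongs to classical potential theory; see \cite{Ma}.

\begin{lemme}\label{lem:trace}
Let $0\le n\in L^1(\Omega)$ and $U=(4\pi|x|)^{-1}*n$. For all $\delta>0$ and
$b\in H^1(\Omega)$,
\[
\int_{\{U\le\delta\}}n\,b^2\le C_\Omega\,\delta\,\|b\|_{H^1}^2 .
\]
\end{lemme}

\begin{proof}
By extension, density and Fatou's lemma, we may take $b\in C_c^\infty(\R^3)$.
Put $n'=\min\{n,N\}\mathbf 1_{U\le\delta}$ and $u=(4\pi|x|)^{-1}*(bn')$. Since
$2b(x)b(x')\le b(x)^2+b(x')^2$,
\[
\|\nabla u\|_2^2=\iint\frac{(bn')(x)\,(bn')(x')}{4\pi|x-x'|}\,dx\,dx'
\le\int b^2n'U\le\delta\int b^2n' .
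\]
On the other hand $\int b^2n'=\int\nabla b\cdot\nabla u$. Hence
$\int b^2n'\le\delta\|\nabla b\|_2^2$, and we let $N\to\infty$.
\end{proof}

\section{Kinetic averaging with an integrable force}

The next statement is a known consequence of the theory of velocity averages
\cite{GLPS,DLM}. We include a proof of the version that we use.

\begin{lemme}\label{lem:av}
Let $g^\ep\rightharpoonup g$ weakly-$*$ in $L^\infty(Q\times\R^3)$. Assume that
$\partial_tg^\ep+\vv\cdot\nabla g^\ep=\nabla_\vv\cdot G^\ep$, with $G^\ep$ bounded
in $L^1_{\mathrm{loc}}$. Then $\int g^\ep\psi\,d\vv\to\int g\psi\,d\vv$ in
$L^1(Q)$ for every bounded measurable $\psi(t,x,\vv)$ with bounded support.
\end{lemme}

\begin{proof}
By approximation in $L^1$, we may take $\psi\in C_c^\infty(Q\times\R^3)$. Then
$u=\psi g^\ep$ is bounded in $L^2$ and has a fixed compact support. It solves
$\partial_tu+\vv\cdot\nabla u=\nabla_\vv\cdot G+R$, with $G$ and $R$ bounded in
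$L^1$. We must show that $a=\int u\,d\vv$ stays in a compact subset of
$L^1(\R^4)$. For every $\alpha>0$,
\[
u=\int_0^\infty e^{-\alpha s}\,(\alpha u+R+\nabla_\vv\cdot G)(t-s,x-s\vv,\vv)\,ds .
\]
Integration in $\vv$ gives $a=a_1+a_2+\nabla_x\cdot a_3$, where the three terms
come from $\alpha u$, $R$ and $G$, and
$a_3=\iint se^{-\alpha s}G(t-s,x-s\vv,\vv)\,ds\,d\vv$. Thus
$\|a_2\|_1\le C/\alpha$ and $\|a_3\|_1\le C/\alpha^2$. Taking the Fourier
transform in $(t,x)$, we get
\[
|\hat a_1(\tau,\xi)|^2\le\|\hat u(\tau,\xi,\cdot)\|_2^2
\int_{|\vv|\le C}\frac{\alpha^2\,d\vv}{\alpha^2+(\tau+\vv\cdot\xi)^2}
\le\frac{C\alpha}{|\tau|+|\xi|}\,\|\hat u(\tau,\xi,\cdot)\|_2^2 .
\]
So $\|a_1\|_{\dot H^{1/2}}\le C\sqrt\alpha$. Let $\omega_m$ be a mollifier on
$\R^4$ at scale $2^{-m}$. The function $(\omega_{m+1}-\omega_m)*a$ has a fixed
compact support, and therefore
\[
\|(\omega_{m+1}-\omega_m)*a\|_1\le
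C\big(\sqrt{\alpha2^{-m}}+\alpha^{-1}+2^m\alpha^{-2}\big).
\]
Choose $\alpha=2^{2m/3}$ and sum. We obtain $\|a-\omega_m*a\|_1\le C2^{-m/6}$
uniformly in $\ep$, which gives the compactness.
\end{proof}

\end{document}
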